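\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\def\proof{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\goodbreak\medskip}

\begin{document}

\title{Nonexistence of positive supersolutions and bound states in curved quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.}
We consider the Dirichlet Laplacian in a tube of constant radius about a complete non-compact
surface in $\R^N$. We show that its spectrum begins strictly below the first eigenvalue of the
cross-section, unless the surface is a plane. Hence every curved, asymptotically flat quantum
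layer has a bound state, which answers a question of Duclos, Exner and Krej\v{c}i\v{r}\'{\i}k.
If the total curvature is positive, there are infinitely many bound states.}

\bigskip
\noindent{\footnotesize{\it Key Words:} quantum layers, bound states, positive supersolutions,
Hardy inequality.}

\noindent{\footnotesize{\it 2020 Mathematics Subject Classification:} 35P15, 58J50, 53C42, 81Q10.}

\section*{Introduction}

A quantum particle confined to a planar strip of constant width has a bound state whenever the
strip is bent and straightens at infinity; see \cite{ES}, \cite{GJ} and the monograph \cite{EK}.
The corresponding problem for layers built about surfaces was posed by Duclos, Exner and
Krej\v{c}i\v{r}\'{\i}k \cite{DEK}, and it is the subject of this paper.

Let $N\ge3$. Throughout, $\Sigma$ is a connected non-compact surface without boundary, and
$X:\Sigma\to\R^N$ is a $C^2$ immersion whose induced metric $g$ is complete. We write $S_\xi$ for
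the shape operator in the normal direction $\xi$, and $\kappa(x)$ for the maximum of $\|S_\xi\|$
over the unit normals at $x$. We fix $a>0$ such that
\begin{equation}\label{eq:width}
a\,\sup_\Sigma\kappa<1 .
\end{equation}
The {\em tube} $\Omega$ is the set of pairs $(x,\xi)$, where $x\in\Sigma$ and $\xi$ is a normal
vector at $x$ with $|\xi|<a$. It carries the flat metric pulled back by the local diffeomorphism
$(x,\xi)\mapsto X(x)+\xi$. If this map is injective, then $\Omega$ is a domain in $\R^N$; for
$N=3$ it is the {\em layer} of width $2a$ about $\Sigma$.

Let $L$ be the Dirichlet Laplacian on $\Omega$, and let $\lambda$ be the first Dirichlet eigenvalue
of the ball of radius $a$ in $\R^{N-2}$. The spectrum of $L$ starts at $\lambda$ when $\Sigma$ is
a plane. If $\Sigma$ is {\em asymptotically flat}, that is, if $\kappa\to0$ at infinity, then the
spectrum below $\lambda$ consists of isolated eigenvalues, the {\em bound states}.

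Let $N=3$ and let $\Sigma$ be asymptotically flat and non-planar, with integrable Gauss curvature
$K$. It was proved in \cite{DEK} and \cite{CEK} that a bound state exists if $\int K\le0$. If
$\int K>0$, those papers need one more hypothesis: a thin layer, a square integrable gradient of
the mean curvature, or a rotationally symmetric end. Lin and Lu treated convex graphs \cite{LL2},
surfaces ruled outside a compact set \cite{LL3}, and, under an integral condition on the
curvature, tubes of higher codimension \cite{LL1}. Lu and Rowlett \cite{LR} settled the case
$K\ge0$. The conjecture, recorded in \cite{LR}, is that no additional hypothesis is needed. To our
knowledge it has remained open for surfaces of positive total curvature.

We prove the conjecture in every codimension, and without assuming that $K$ is integrable.

\begin{Theorem}\label{th:main}
Assume \eqref{eq:width}. If $X(\Sigma)$ is not a plane, then
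$$
\inf\spec L<\lambda .
$$
If moreover $\Sigma$ is asymptotically flat, then $L$ has an isolated eigenvalue below $\lambda$.
\end{Theorem}

Non-compactness cannot be dropped, as round spheres show (Remark \ref{R:sphere}).

Theorem \ref{th:main} can be read as a nonexistence result. Let $\Omega$ be a domain in $\R^N$.
By the Allegretto-Piepenbrink principle, in the form given in \cite[Lemma B.1]{FM}, the inequality
$$
-\Delta u\ge\lambda u\quad\textrm{in $\mathcal D'(\Omega)$}
$$
has a non-negative and non-trivial solution only when the surface is a plane.

\medskip

We turn to the number of bound states. Infinitely many are known to exist for special geometries,
such as rotationally symmetric ends of positive total curvature \cite{DEK}, \cite{CEK} and conical
layers \cite{ET}, \cite{OP}. Our second result shows that having only finitely many is a strong
restriction on the surface.

\begin{Theorem}\label{th:finite}
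Assume \eqref{eq:width}, and assume that the spectral subspace of $L$ associated with
$[0,\lambda)$ has finite dimension. Then $\Sigma$ is parabolic and has finite topology. If the
positive or the negative part of $K$ is integrable, then $K\in L^1(\Sigma)$ and
$$
\int_\Sigma K~dA\in\{0,\,-2\pi,\,-4\pi,\,\dots\}.
$$
\end{Theorem}

In particular, every asymptotically flat layer of positive total curvature has infinitely many
bound states. Each value in the list does occur, see Remark \ref{R:values}.

\medskip

Our approach resembles the one used by Fall and Musina \cite{FM} for Hardy-Leray inequalities in
cones. One averages against the first eigenfunction of the cross-section, passes to Emden-Fowler
variables, and ends with an ordinary differential inequality governed by the Hardy constant $1/4$.
In our case that inequality is
\begin{equation}\label{eq:ode}
\begin{cases}
-\psi''\ge\alpha\,(h')^2\,\psi&\textrm{in $(t_0,T)$}\\
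\psi>0 .
\end{cases}
\end{equation}
If $L\ge\lambda$, averaging produces a positive solution to $3\Delta v=Kv$ on $\Sigma$. This leads
to \eqref{eq:ode} with $\alpha=1/3>1/4$, whatever the radius of the tube. As a consequence, every
end of $\Sigma$ is intrinsically close to a cone or a cylinder.

Averaging also bounds the mean curvature, though only in the dual of $H^1$. The main new point is
that this weak bound forces the cone angles to be positive multiples of $2\pi$. Positive total
curvature is then impossible, and no derivative of the curvature is ever needed.

Several ingredients are borrowed. The test functions, and the last step of the proof of Theorem
\ref{th:main}, come from \cite{GJ} and \cite{DEK}. The conformal change in Lemma \ref{L:conformal}
is due to Fischer-Colbrie \cite{FC}. The role of the constant $1/4$ for the operators
$-\Delta+\alpha K$ was identified by Castillon \cite{Ca}. For surfaces with square integrable
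second fundamental form, the quantization of the total curvature is a theorem of White \cite{Wh};
see also \cite{MS}.

Appendix \ref{A:cross} contains two estimates on the cross-section. Appendix \ref{A:classical}
states the classical results that we quote.

\bigskip
{\small
\noindent{\bf Notation}\\
By scaling we take $a=1$. We denote by $H=\Delta X$ the mean curvature vector, so that
$H\cdot\xi=\operatorname{tr}S_\xi$ and $|H|\le2$. The Gauss equation reads
$K=\sum_i\det S_{e_i}$, where $(e_i)$ is an orthonormal basis of the normal space. The Euler
characteristic is $\chi(\Sigma)$. For $Z:\Sigma\to\R^N$ and $u\in H^1_0(\Omega)$ we put
$$
\|Z\|_\Sigma^2=\int_\Sigma\left(|Z|^2+|\n Z|^2\right)dA~,\qquad
Q(u)=\int_\Omega\left(|\n u|^2-\lambda u^2\right).
$$
Points of the cylinder $\R\times\Sph^1$ are written $z=s+i\sigma$, and we set
$E=[0,\infty)\times\Sph^1$, $D=(-1,1)\times\Sph^1$. On the cylinder, $\n$, $\Delta$ and $dz$ refer
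to the flat metric. The letter $c$ denotes positive constants.

In isothermal coordinates $g=e^{2\omega}|dz|^2$. Since $X$ is of class $C^2$, both $X$ and $\omega$
belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $-\Delta\omega=Ke^{2\omega}$ (see
\cite{MS}). The smoothness of other metrics on $\Sigma$ is measured in these coordinates.
}

\section{Proof of Theorem \ref{th:main}}

We first study \eqref{eq:ode}. Then we describe the ends of a surface satisfying a certain
integral inequality. Finally we derive that inequality from the assumption $L\ge\lambda$.

\subsection{A nonexistence result for problem \eqref{eq:ode}}

\begin{Lemma}\label{L:ode}
Let $\alpha>1/4$, $t_0<T<\infty$ and $h\in C^1(t_0,T)$. If $e^{|h|}$ is not integrable near $T$,
then \eqref{eq:ode} has no solution $\psi\in C^2(t_0,T)$.
\end{Lemma}

\proof
Let $\psi$ be a solution and let $\zeta$ be Lipschitz with compact support in $(t_0,T)$. Testing
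\eqref{eq:ode} with $\zeta^2/\psi$ gives
$$
\alpha\int(h')^2\zeta^2~dt\le\int(\zeta')^2~dt .
$$
We make the Emden-Fowler substitution $t=T-e^{-s}$, $\zeta(t)=e^{-s/2}\f(s)$, $h(t)=\hat h(s)$.
The inequality becomes
$$
\alpha\int(\hat h')^2\f^2~ds\le\int(\f')^2~ds+\frac14\int\f^2~ds .
$$
Fix $s_1$ large. For $s>s_1$, let $\f$ be equal to $1$ on $[s_1,s]$ and decrease linearly to $0$ on
the two adjacent unit intervals. We obtain
$$
\alpha\int_{s_1}^s(\hat h')^2\le\frac{s-s_1}{4}+3 .
$$
By the Cauchy-Schwarz inequality, $|\hat h(s)|\le s/(2\sqrt\alpha)+c$. Since $2\sqrt\alpha>1$, the
integral $\int^Te^{|h|}\,dt=\int^\infty e^{|\hat h|-s}\,ds$ converges, a contradiction.
\QED

\begin{Remark}
The lemma fails for $\alpha=1/4$: take $h=\log(T-t)$ and $\psi=\sqrt{T-t}$.
\end{Remark}

\subsection{The ends of the surface}\label{S:ends}

In this subsection we assume that there are a compact, possibly empty, set
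$\Sigma_0\subset\Sigma$ and a constant $c_0$ such that
\begin{equation}\label{eq:key}
\int_\Sigma\f\,H\cdot Z~dA\le\int_\Sigma\left(3|\n\f|^2+K\f^2\right)dA+c_0\|Z\|_\Sigma^2
\end{equation}
for all Lipschitz maps $\f:\Sigma\to\R$ and $Z:\Sigma\to\R^N$ with compact support in
$\Sigma\setminus\Sigma_0$. The first two lemmas use only the case $Z=0$.

\begin{Lemma}\label{L:conformal}
There exist a compact set $\Sigma_1\supset\Sigma_0$ and a function $q\in W^{2,p}_{\rm loc}(\Sigma)$,
for all $p<\infty$, with the following properties.

$i)$ $K=\Delta q+\frac13|\n q|^2$ in $\Sigma\setminus\Sigma_1$.

$ii)$ The metric $\tilde g=e^{2q}g$ is of class $C^2$, complete, and has integrable curvature.

$iii)$ $\int_\Sigma|\n q|^2\,dA<\infty$.

\noindent
Moreover, $\Sigma$ has finite topology and each of its ends is conformally equivalent to $E$.
\end{Lemma}

\proof
By \eqref{eq:key} with $Z=0$ and Theorem \ref{th:AP}, there is a positive solution $v$ to
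$3\Delta v=Kv$ in $\Sigma\setminus\Sigma_0$. The function $q=3\log v$ satisfies the equation in
$i)$. In isothermal coordinates, $w=\omega+q$ solves
\begin{equation}\label{eq:w}
-\Delta w=\frac13|\n q|^2 .
\end{equation}
The right hand side is locally H\"older continuous, so $e^{2q}g$ is of class $C^2$ outside
$\Sigma_0$. Using a cut-off function, we replace it near $\Sigma_0$ by a smooth metric conformal
to $g$. This defines $q$ and $\tilde g$ on the whole of $\Sigma$, and $i)$ holds outside a compact
set $\Sigma_1$. The curvature of $\tilde g$ satisfies
\begin{equation}\label{eq:Ktilde}
\tilde K\,d\tilde A=(K-\Delta q)\,dA\quad\textrm{in $\Sigma$},\qquad
\tilde K=\frac13|\tilde\n q|_{\tilde g}^2\quad\textrm{in $\Sigma\setminus\Sigma_1$}.
\end{equation}

Suppose that $\tilde g$ is not complete. Exhaust $\Sigma$ by relatively compact open sets, and join
a fixed point to their boundaries by shortest $\tilde g$-geodesics. The lengths of these curves
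increase to a finite limit $T$. A subsequence converges to a unit speed minimizing
$\tilde g$-geodesic $\gamma:[0,T)\to\Sigma$ that leaves every compact set (compare with \cite{FC}).

Choose $t_0$ so that $\gamma(t)\notin\Sigma_1$ for $t>t_0$, and put $h=q\circ\gamma$. Since $\gamma$
has no conjugate points, the solution to
$$
\psi''+(\tilde K\circ\gamma)\,\psi=0~,\qquad\psi(0)=0~,\qquad\psi'(0)=1
$$
is positive in $(0,T)$. By \eqref{eq:Ktilde} it solves \eqref{eq:ode} with $\alpha=1/3$. On the
other hand, $\int_0^Te^{-h}\,dt$ is the $g$-length of $\gamma$, which is infinite because $g$ is
complete. This contradicts Lemma \ref{L:ode}.

Thus $\tilde g$ is complete, and $\tilde K\ge0$ outside a compact set. Part $i)$ of Theorem
\ref{th:Huber} gives the integrability of $\tilde K$ and the statements on the topology and on the
ends. Finally, $iii)$ follows from \eqref{eq:Ktilde} and the conformal invariance of the Dirichlet
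integral.
\QED

We now fix one end and identify it with $E$. We may assume that it does not meet $\Sigma_1$. On $E$
we write $g=e^{2\omega}|dz|^2$ and $w=\omega+q$, and we introduce the average
$$
\mu(s)=\frac1{2\pi}\int_{\Sph^1}w(s,\sigma)~d\sigma .
$$
By \eqref{eq:w}, the function $f=-\Delta w$ is non-negative and integrable on $E$. Therefore $\mu$
is concave and the limit
\begin{equation}\label{eq:m}
m=\lim_{s\to\infty}\mu'(s)
\end{equation}
is finite. If $u$ is defined on $E$ and $n\ge4$ is an integer, we let $u^{(n)}(z)=u(z+n)$ for
$z\in D$.

\begin{Lemma}\label{L:cone}
We have $m\ge0$, and there are numbers $\rho_n>0$ such that
$$
\rho_n^{-1}e^{\omega^{(n)}}\to e^{ms}\quad\textrm{in $L^p(D)$, for every $p<\infty$.}
$$
\end{Lemma}

\proof
Let
$$
\Gamma(z)=-\frac1{2\pi}\log\left|1-e^{-|s|+i\sigma}\right| .
$$
This function has a logarithmic pole at $0$, decays exponentially as $|s|\to\infty$, and has zero
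mean on every circle $\{s\}\times\Sph^1$. In addition,
$$
-\frac1{2\pi}\log|1-e^z|=\Gamma(z)-\frac{\max\{s,0\}}{2\pi}.
$$
We extend $f$ by zero. Part $ii)$ of Theorem \ref{th:Huber} shows that $w$ is the sum of
$\Gamma\star f$, of a function of $s$ alone, and of a harmonic function $b$ that tends to $0$ as
$s\to\infty$. The circular means of $b$ are affine in $s$, hence zero. So we have
\begin{equation}\label{eq:split}
w=\mu+\Gamma\star f+b .
\end{equation}

We claim that $\exp\,(\Gamma\star f)^{(n)}\to1$ in every $L^p(D)$. Write $f=f_n+r_n$, where $f_n$ is
the restriction of $f$ to $\{s>n/2\}$. By the decay of $\Gamma$, $(\Gamma\star r_n)^{(n)}\to0$
uniformly. Since $\eps_n:=\int f_n\,dz\to0$, we have $(\Gamma\star f_n)^{(n)}\to0$ in $L^1(D)$.
Moreover, Jensen's inequality gives
$$
\int_D\exp\left(p\,|(\Gamma\star f_n)^{(n)}|\right)dz\le
\sup_{z'}\int_D\exp\left(p\,\eps_n|\Gamma(z-z')|\right)dz\le c
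$$
as soon as $p\,\eps_n\le2\pi$. As $p$ is arbitrary, Vitali's theorem proves the claim.

Let $q_n$ be the mean value of $q^{(n)}$ on $D$. By Lemma \ref{L:conformal},
$\n q^{(n)}\to0$ in $L^2(D)$. The Poincar\'e and Trudinger inequalities imply that
$\exp(q_n-q^{(n)})\to1$ in every $L^p(D)$. By \eqref{eq:m}, $\mu^{(n)}-\mu(n)\to ms$ uniformly. Since
$\omega=w-q$, the stated convergence follows from \eqref{eq:split} and H\"older's inequality, with
$\rho_n=\exp(\mu(n)-q_n)$.

The same estimates give $\int_D\exp w^{(n)}\,dz\le c\,e^{\mu(n)}$. If $m$ were negative, then $e^w$
would be integrable on $E$. Some ray $[0,\infty)\times\{\sigma\}$ would then have finite
$\tilde g$-length, which is impossible.
\QED

The mean curvature enters in the next lemma.

\begin{Lemma}\label{L:integer}
The number $m$ is a positive integer.
\end{Lemma}

\proof
Let $\f_n=\f_n(s)$ be equal to $1$ for $|s-n|\le1$, to $0$ for $|s-n|\ge n/2$, and linear in
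between. We extend it by zero outside the end. By Lemma \ref{L:conformal} and an integration by
parts,
$$
\delta_n:=\int_\Sigma\left(3|\n\f_n|^2+K\f_n^2\right)dA
=3\int_E\Big|\n\f_n-\frac13\f_n\n q\Big|^2dz\le\frac cn+c\int_{\{s>n/2\}}|\n q|^2\,dz .
$$
Hence $\delta_n\to0$.

Take $Z\in C^\infty_c(D,\R^N)$, and let $Z_n(z)=Z(z-n)$, regarded as a map on $\Sigma$. We apply
\eqref{eq:key} to the pairs $(\f_n,tZ_n)$ and optimize over $t\in\R$. This gives
$$
\Big|\int_\Sigma H\cdot Z_n~dA\Big|\le2\sqrt{c_0\delta_n}~\|Z_n\|_\Sigma .
$$
By Lemma \ref{L:cone} and the embedding $H^1(D)\hookrightarrow L^4(D)$,
$$
\int_\Sigma|Z_n|^2\,dA\le c\rho_n^2\|Z\|_{H^1(D)}^2~,\qquad
\int_\Sigma|Z_n|\,dA\le c\rho_n^2\|Z\|_{H^1(D)}~,
$$
while the Dirichlet integrals of $Z_n$ and $Z$ coincide. Using also $|H|\le2$, we arrive at
\begin{equation}\label{eq:two}
\Big|\int_\Sigma H\cdot Z_n~dA\Big|\le
c\,\min\left\{\sqrt{\delta_n}\,(1+\rho_n)\,,~\rho_n^2\right\}\|Z\|_{H^1(D)} .
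\end{equation}

Now put $X_n=\rho_n^{-1}(X^{(n)}-y_n)$, where $y_n$ is the mean value of $X^{(n)}$ on $D$. By Lemma
\ref{L:cone},
\begin{equation}\label{eq:conf}
|\partial_sX_n|^2=|\partial_\sigma X_n|^2=\rho_n^{-2}e^{2\omega^{(n)}}\to e^{2ms}
\quad\textrm{in $L^1(D)$.}
\end{equation}
In particular $(X_n)$ is bounded in $H^1(D)$. Since $H=\Delta X$ on $\Sigma$, we have
$$
\int_D\n X_n\cdot\n Z~dz=-\rho_n^{-1}\int_\Sigma H\cdot Z_n~dA .
$$
In \eqref{eq:two} we use the second bound if $\rho_n\le\delta_n^{1/4}$, and the first one otherwise.
In both cases
$$
\|\Delta X_n\|_{H^{-1}(D)}\le c\left(\delta_n^{1/2}+\delta_n^{1/4}\right)\to0 .
$$
Thus $X_n$ is the sum of a harmonic map, bounded in $H^1(D)$, and of a map that tends to $0$ in
$H^1_0(D)$. A subsequence therefore converges {\em strongly} in $H^1_{\rm loc}(D)$ to a harmonic
map $Y:D\to\R^N$. By \eqref{eq:conf},
$$
|\partial_sY|=|\partial_\sigma Y|=e^{ms}.
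$$

The map $G=e^{-mz}(\partial_sY-i\partial_\sigma Y)$ is holomorphic on the strip that covers $D$, and
$|G|^2=2$. From $\Delta|G|^2=4|G'|^2$ we see that $G$ is a non-zero constant vector. Hence $e^{mz}$
is $2\pi$-periodic in $\sigma$, that is, $m$ is an integer. If $m=0$, then $\partial_\sigma Y$ is a
constant unit vector, which contradicts the periodicity of $Y$. Since $m\ge0$, the proof is
complete.
\QED

Both of our main results rest on the following statement.

\begin{Theorem}\label{th:ends}
Assume \eqref{eq:key}. Then $\Sigma$ has finite topology, and there is a non-decreasing sequence of
compactly supported Lipschitz functions $\eta_n:\Sigma\to[0,1]$ such that $\eta_n=1$ on any given
compact set for $n$ large, and
$$
\lim_{n\to\infty}\int_\Sigma|\n\eta_n|^2\,dA=0~,\qquad
\lim_{n\to\infty}\int_\Sigma K\eta_n^2\,dA\in\{0,\,-2\pi,\,-4\pi,\,\dots\}.
$$
\end{Theorem}

\proof
Let $E_1,\dots,E_\ell$ be the ends of $\Sigma$, and let $m_1,\dots,m_\ell$ be the corresponding
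limits \eqref{eq:m}. We apply the Gauss-Bonnet formula for $\tilde g$ to the compact surface
obtained by cutting each end at $s=n$. The boundary term on each end is
$\int_{\Sph^1}\partial_sw\,d\sigma=2\pi\mu'(n)$. In the limit we find
$$
\int_\Sigma\tilde K~d\tilde A=2\pi\Big(\chi(\Sigma)-\sum_{j=1}^\ell m_j\Big).
$$
As $\Sigma$ is connected and non-compact, $\chi(\Sigma)\le1$ and $\ell\ge1$. By Lemma
\ref{L:integer}, the right hand side is a non-positive multiple of $2\pi$.

On each end let $\eta_n=1$ for $s\le n$, $\eta_n=2-s/n$ for $n\le s\le2n$, and $\eta_n=0$ for
$s\ge2n$. On the rest of $\Sigma$ let $\eta_n=1$. Then $\int|\n\eta_n|^2\,dA=2\pi\ell/n$, and
\eqref{eq:Ktilde} gives
$$
\int_\Sigma K\eta_n^2~dA=\int_\Sigma\tilde K\eta_n^2~d\tilde A
-2\int_\Sigma\eta_n\n\eta_n\cdot\n q~dA .
$$
The last integral tends to $0$, because $\n q\in L^2(\Sigma)$. The conclusion follows by dominated
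convergence.
\QED

\subsection{Conclusion of the proof}

Let $B$ be the unit ball in $\R^{N-2}$, and let $\Phi$ be its first Dirichlet eigenfunction,
normalized by $\int_B\Phi^2=1$. Since $\Phi$ is radial, it is well defined on each fibre of
$\Omega$. We now average over the fibres.

\begin{Lemma}\label{L:average}
There is a constant $c_0=c_0(N)$ with the following property. Let $\f:\Sigma\to\R$ and
$Z:\Sigma\to\R^N$ be Lipschitz with compact support, and put
$$
u(x,\xi)=\Phi(\xi)\left(\f(x)+Z(x)\cdot\xi\right).
$$
Then $u\in H^1_0(\Omega)$ and
$$
Q(u)\le\int_\Sigma\left(3|\n\f|^2+K\f^2-\f\,H\cdot Z\right)dA+c_0\|Z\|_\Sigma^2 .
$$
\end{Lemma}

\proof
The function $u$ is Lipschitz, vanishes for $|\xi|=1$, and is supported over a compact subset of
$\Sigma$. So it belongs to $H^1_0(\Omega)$.

We split the tangent space of $\Omega$ by means of the normal connection. The differential of
$(x,\xi)\mapsto X(x)+\xi$ is the identity along the fibres, and it maps the horizontal lift of a
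tangent vector $e$ to $(I-S_\xi)e$. Hence the splitting is orthogonal, and the volume element is
$J\,d\xi\,dA$, where
$$
J=\det(I-S_\xi)=1-H\cdot\xi+\det S_\xi~,\qquad\Delta_\xi J=2K .
$$

We start with the derivatives along the fibres. Fix $x$ and put $F=\f+Z\cdot\xi$, so that
$\n_\xi F$ is the normal part $Z^\perp$ of $Z$. We integrate by parts twice, using
$-\Delta\Phi=\lambda\Phi$ in $B$ and $\Phi=0$ on $\partial B$:
$$
\int_B\left(|\n_\xi u|^2-\lambda u^2\right)J~d\xi=
\int_B\Phi^2\Big(J\,|Z^\perp|^2+F\,Z^\perp\cdot\n_\xi J+KF^2\Big)~d\xi .
$$
The terms that are odd in $\xi$ have zero integral. The terms that are quadratic in $Z$ have bounded
coefficients, by \eqref{eq:width}. Therefore
\begin{equation}\label{eq:vertical}
\int_B\left(|\n_\xi u|^2-\lambda u^2\right)J~d\xi\le K\f^2-\f\,H\cdot Z+c\,|Z|^2 .
\end{equation}

Along the horizontal lift of $e$, the length $|\xi|$ is constant and the derivative of $\xi\in\R^N$
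is $-S_\xi e$. Thus the derivative of $u$ is $\Phi\,(\n\f+\beta)\cdot e$, where
$$
\beta\cdot e=\partial_eZ\cdot\xi-Z\cdot S_\xi e~,\qquad|\beta|\le|\n Z|+|Z| .
$$
The horizontal derivatives contribute to $Q(u)$ the density
$$
\int_B\Phi^2\,M_\xi(\n\f+\beta)\cdot(\n\f+\beta)~d\xi~,\qquad M_\xi:=J\,(I-S_\xi)^{-2}.
$$
The symmetric operator $M_\xi$ is positive, and $\|M_\xi\|\le2/(1-|\xi|)$. Since $\Phi^2/(1-|\xi|)$
is bounded, Young's inequality and Lemma \ref{L:constant} show that this density does not exceed
$$
\frac65\int_B\Phi^2M_\xi\n\f\cdot\n\f~d\xi+6\int_B\Phi^2M_\xi\beta\cdot\beta~d\xi
\le3|\n\f|^2+c\left(|Z|^2+|\n Z|^2\right).
$$
It remains to add \eqref{eq:vertical} and to integrate over $\Sigma$.
\QED

Assume that $\inf\spec L\ge\lambda$, so that $Q\ge0$. By Lemma \ref{L:average}, inequality
\eqref{eq:key} holds with $\Sigma_0=\emptyset$. We use it with $\f=\eta_n$, the functions given by
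Theorem \ref{th:ends}, and we let $n\to\infty$. For every compactly supported Lipschitz map $Z$ we
get
$$
\int_\Sigma H\cdot Z~dA\le\Lambda+c_0\|Z\|_\Sigma^2~,\qquad
\Lambda:=\lim_{n\to\infty}\int_\Sigma K\eta_n^2~dA\le0 .
$$
The choice $Z=0$ shows that $\Lambda=0$. Replacing $Z$ by $tZ$ and letting $t\to0^\pm$, we find that
$H=0$.

Every $S_\xi$ is now trace free, so that $K\le0$, with equality only where $\kappa=0$. By monotone
convergence $\int K\,dA=\Lambda=0$. Hence $\kappa\equiv0$, and $X(\Sigma)$ is a plane because $g$ is
complete. This proves the first assertion of Theorem \ref{th:main}. The second one follows from the
first and from Lemma \ref{L:ess}.
\QED

\begin{Remark}\label{R:sphere}
The layer about a sphere of radius $R>1$ in $\R^3$ is the shell $R-1<|y|<R+1$. Its first
eigenfunction is $|y|^{-1}\cos\big(\pi(|y|-R)/2\big)$, and the eigenvalue is $\pi^2/4=\lambda$. So
Theorem \ref{th:main} does not extend to all compact surfaces.
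\end{Remark}

\section{Layers with finitely many bound states}

Theorem \ref{th:ends} requires \eqref{eq:key} only outside a compact set. For this reason it also
applies when $L$ has a finite number of eigenvalues below $\lambda$.

\medskip
\noindent{\bf Proof of Theorem \ref{th:finite}.}
We claim that there is a compact set $\Sigma_0$ such that $Q(u)\ge0$ for every $u\in H^1_0(\Omega)$
supported over a compact subset of $\Sigma\setminus\Sigma_0$. Otherwise we could choose, by
induction, functions $u_1,u_2,\dots$ supported over pairwise disjoint compact sets and such that
$Q(u_j)<0$. The form $Q$ would be negative definite on their span. By the min-max principle, the
spectral subspace associated with $[0,\lambda)$ would have infinite dimension.

The claim and Lemma \ref{L:average} give \eqref{eq:key}, so Theorem \ref{th:ends} applies. Thus
$\Sigma$ has finite topology, and the existence of the functions $\eta_n$ means that $\Sigma$ is
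parabolic. The integrals $\int K\eta_n^2\,dA$ have a finite limit. If the positive or the negative
part of $K$ is integrable, then so is the other one, by monotone convergence. In that case the
limit is $\int K\,dA$, and the theorem is proved.
\QED

\begin{Remark}\label{R:values}
Let $\Sigma$ be a smooth surface that coincides with a plane outside a compact smooth domain, and
let $\Omega'$ be the part of $\Omega$ lying over that domain. On the remaining fibres $J=1$, and
therefore
$$
Q(u)\ge\int_{\Omega'}\left(|\n u|^2-\lambda u^2\right).
$$
Since $H^1(\Omega')$ is compactly embedded in $L^2(\Omega')$, there are finitely many bound states.
The total curvature is $2\pi(\chi(\Sigma)-1)$. Planes with handles in $\R^3$ give the values
$-4\pi j$, and planes with cross-caps in $\R^4$ give the values $-2\pi j$, for every integer
$j\ge0$.
\end{Remark}

\appendix

\section{Estimates on the cross-section}\label{A:cross}

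The first lemma is responsible for the coefficient $3$ in \eqref{eq:key}. Any number smaller than
$4$, the reciprocal of the Hardy constant, would have served as well.

\begin{Lemma}\label{L:constant}
At every point of $\Sigma$ one has $\displaystyle\int_B\Phi^2M_\xi~d\xi\le\frac52\,I$.
\end{Lemma}

\proof
Let $\tau_1,\tau_2$ be the eigenvalues of $S_\xi$. The operators $M_\xi$ and $M_{-\xi}$ have the
same eigenvectors, and the eigenvalues of their mean are
$$
\frac12\left(\frac{1-\tau_j}{1-\tau_i}+\frac{1+\tau_j}{1+\tau_i}\right)
=\frac{1-\tau_1\tau_2}{1-\tau_i^2}~,\qquad\{i,j\}=\{1,2\}.
$$
Put $k=N-2$. The linear map $\xi\mapsto S_\xi$ has rank $d\le\min\{3,k\}$. Let $P$ be the orthogonal
projection onto the orthogonal complement of its kernel. Then $|\tau_i|\le|P\xi|$ by
\eqref{eq:width}, and we deduce that
\begin{equation}\label{eq:P}
\int_B\Phi^2M_\xi~d\xi\le\left(2\int_B\frac{\Phi^2}{1-|P\xi|^2}~d\xi-1\right)I .
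\end{equation}

Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_{k/2-1}$. The product formula for
this function gives
$$
\Phi(\xi)=\Phi(0)\,(1-|\xi|^2)\prod_{i\ge2}\Big(1-\frac{j_1^2}{j_i^2}\,|\xi|^2\Big).
$$
Hence $\Phi^2/(1-|\xi|^2)^2$ decreases with $|\xi|$. The mean of $(1-|P\xi|^2)^{-1}$ over the sphere
of radius $r$ is non-decreasing in $r$. By Chebyshev's integral inequality, the integral on the
right of \eqref{eq:P} is at most the mean of $(1-|P\xi|^2)^{-1}$ with respect to the probability
measure proportional to $(1-|\xi|^2)^2\,d\xi$.

If $d=0$, this mean is $1$. Otherwise, the image of the measure under $P$ has a density proportional
to $(1-|y|^2)^\nu$ on the unit ball of $\R^d$, where $\nu=2+(k-d)/2\ge2$. The mean then equals
$$
\frac{\int_0^1t^{d/2-1}(1-t)^{\nu-1}\,dt}{\int_0^1t^{d/2-1}(1-t)^{\nu}\,dt}
=1+\frac d{2\nu}\le\frac74 .
$$
Inserting this bound in \eqref{eq:P} ends the proof.
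\QED

The next fact is known (see \cite{DEK}, \cite{LL1}). We include the short argument.

\begin{Lemma}\label{L:ess}
If $\Sigma$ is asymptotically flat, then $L$ has no essential spectrum below $\lambda$.
\end{Lemma}

\proof
Given $\eps\in(0,1)$, choose a compact subset of $\Sigma$ outside which $|J-1|\le\eps$. Let $\Omega'$
be the part of $\Omega$ lying over it. The Poincar\'e inequality on the other fibres gives
$$
\int_\Omega|\n u|^2\ge\frac{1-\eps}{1+\eps}\,\lambda\left(\int_\Omega u^2-\int_{\Omega'}u^2\right)
\quad\textrm{for $u\in H^1_0(\Omega)$.}
$$
A singular Weyl sequence converges weakly to $0$ in $H^1_0(\Omega)$, hence strongly in
$L^2(\Omega')$. So the essential spectrum lies above $\lambda(1-\eps)/(1+\eps)$, and $\eps$ is
arbitrary.
\QED

\section{Two classical theorems}\label{A:classical}

The first one belongs to the Allegretto-Piepenbrink theory; see \cite{FCS} and \cite{Pi}.

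\begin{Theorem}\label{th:AP}
Let $U$ be an open subset of a connected non-compact surface, and let $V$ be continuous on $U$.
Assume that $\int_U(|\n\f|^2+V\f^2)\,dA\ge0$ for every $\f\in C^1_c(U)$. Then $\Delta v=Vv$ has a
positive solution in $U$, which belongs to $W^{2,p}_{\rm loc}(U)$ for all $p<\infty$.
\end{Theorem}

The second one is due to Huber. Part $i)$ is proved in \cite{Hu1}; for non-orientable surfaces it
follows by passing to the double cover. Part $ii)$ is proved in \cite{Hu2}, and we have written it in
the variable $z=\log\zeta$, where $\zeta$ ranges over the exterior of a disk. See also \cite{HT}.

\begin{Theorem}\label{th:Huber}
$i)$ Consider a connected surface with a complete $C^2$ metric whose curvature has integrable
negative part. Then the curvature is integrable, the surface has finite topology, and each end has a
neighbourhood conformally equivalent to $E$.

$ii)$ Let $w\in C^2(E)$ be such that $f=-\Delta w\in L^1(E)$. Assume that every curve along which
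$s\to\infty$ has infinite length for the metric $e^{2w}|dz|^2$. Then
$$
w(z)=-\frac1{2\pi}\int_E\log\big|1-e^{z-z'}\big|\,f(z')~dz'+c_1+c_2s+b(z),
$$
where $c_1,c_2\in\R$, and $b$ is harmonic for $s>0$ and tends to $0$ as $s\to\infty$.
\end{Theorem}

\end{document}
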